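\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\embdim}{emb.dim}
\DeclareMathOperator{\imp}{imp}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\langle J\rangle}

\begin{document}

\title[Embedding dimensions of stable rings]{The embedding dimensions of analytically ramified stable rings dominating a local domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
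Let $A$ be a local Noetherian domain of dimension $d$ with residue field $k$. Olberding proved that if $A$ is excellent, $d>1$, and the generic formal fiber of $A$ has dimension $d-1$, then $d$ is the largest embedding dimension of an analytically ramified local stable domain that birationally dominates $A$ and has residue field finite over $k$. We determine all the embedding dimensions that occur, with no hypothesis on $A$ and no restriction on the residue field extension. They form an interval whose endpoint is given by an explicit formula involving $k$ and the generic formal fiber. For excellent $A$ with $d>1$, the endpoint is $d$ plus the degree of imperfection of $k$, except in one explicit family of cases, where it is $d-1$. The formula also gives the sharp bound for the embedding dimension of the generic formal fiber of any one-dimensional local Noetherian domain birationally dominating $A$.
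\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Krull, a one-dimensional local Noetherian domain fails to have finite normalization exactly when it is {\it analytically ramified}, that is, when its completion is not reduced. Heinzer, Rotthaus and Sally \cite{HRS} showed how to extract such rings from the {\it generic formal fiber} $F\otimes_A\wh A$ of a local Noetherian domain $(A,\m,k)$ with quotient field $F$. Every nonminimal prime $P$ of $\wh A$ with $P\cap A=0$ and $\dim\wh A/P=1$ produces analytically ramified rings between $A$ and $F$. Olberding \cite{O} showed that the rings can be taken to be {\it stable}, which for a quasilocal domain means that each ideal $I$ satisfies $I^2=iI$ for some $i\in I$.

We follow the terminology of \cite{O}. A {\it bad stable ring} is a one-dimensional quasilocal stable domain without finite normalization. A quasilocal ring $R$ between $A$ and $F$ {\it birationally dominates} $A$ if $\m R\ne R$, and it {\it finitely dominates} $A$ if in addition $R/\m R$ is a finite $A$-module. The main theorem of \cite{O} concerns an excellent ring $A$ of dimension $d>1$. It says that a bad stable ring finitely dominates $A$ if and only if the generic formal fiber has dimension $d-1$, and that the largest embedding dimension of such a ring is then $d$ \cite[Corollaries 5.6 and 5.11]{O}. Bounds and examples in function fields appear in \cite[Theorem 5.44]{Omono}. In \cite{Obad}, the stable rings in an immediate extension of DVRs are parameterized by K\"ahler differentials, and those DVRs of a function field that have finitely generated residue field and normalize an analytically ramified ring are identified as the nondivisorial ones.

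In this article we remove excellence, finite domination and the condition on the generic formal fiber. Let $\G(A)$ be the set of primes $P$ of $\wh A$ with $P\cap A=0$, and for $P\in\G(A)$ put
$$c(P)=\dim \wh A/P,\qquad e(P)=\embdim \wh A_P+c(P).$$
Let $\imp k$ be the degree of imperfection of $k$. This is $0$ in characteristic $0$, and in characteristic $p$ it is the number of elements of a $p$-basis, written $\infty$ if that number is infinite. We call $k$ {\it closed} if it is algebraically closed or real closed. Define
$$\eps(k,c)=\begin{cases}
0&\text{if $c=1$,}\\
\imp k&\text{if $c\ge2$ and $k$ is not closed,}\\
0&\text{if $c\ge3$ and $k$ is closed of positive characteristic,}\\
-1&\text{otherwise,}
\end{cases}$$
and
$$\sigma(A)=\max_{P\in\G(A)}\big(e(P)+\eps(k,c(P))\big),\qquad
\tau(A)=\max_{P\in\G(A),\ c(P)=1}e(P).$$
The maxima exist because $e(P)\le\embdim A$. We set $\tau(A)=1$ if no $P$ has $c(P)=1$.

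Our main result, Theorem~\ref{main}, holds for every local Noetherian domain $A$ that is not a field: {\it the embedding dimensions of the bad Noetherian stable rings birationally dominating $A$ are exactly the integers $n$ with $2\le n\le\sigma(A)$.} For finite domination the range is $2\le n\le\tau(A)$. Non-Noetherian bad stable rings birationally dominate $A$ exactly when $\sigma(A)=\infty$. Stable rings also turn out to be extremal. If $R$ is any one-dimensional local Noetherian domain birationally dominating $A$, then the local rings of its generic formal fiber have embedding dimension at most $\sigma(A)-1$ (Corollary~\ref{upper}).

For excellent $A$ of dimension $d>1$ the formula gives $\sigma(A)=d+\imp k$, except in one family of cases where it gives $d-1$ (Corollary~\ref{excellent}). So the bound $d$ survives without finite domination precisely when $k$ is perfect. For the local ring at the origin of the plane over $\mathbb F_p(s_1,\dots,s_r)$, the correct bound is $r+2$. The value of $\sigma$ on the rings
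$$\mathbb C[[x,y]],\qquad \mathbb Q[[x,y]],\qquad \mathbb C[[x,y,z]],\qquad \overline{\mathbb F}_p[[x,y,z]]$$
is $1,2,2,3$, respectively, although none of them is finitely dominated by a bad stable ring.

The upper bound is proved in Section 3, the construction is in Section 4, and the two are combined in Section 5. In Section 6 we fix the normalization of the stable ring. There we find the exact range in equal characteristic when $\imp k<\infty$, and show that the resulting formula can fail in mixed characteristic.

Several ingredients have earlier sources. The construction of bad rings from derivations goes back to Ferrand and Raynaud \cite{FR} and Goodearl and Lenagan \cite{GL}, and we use it in the form developed in \cite{O,Obad}. Valuations with infinite algebraic residue field extension are constructed in \cite{Kuh}, and the exceptional role of closed fields appears for DVRs on a rational function field in \cite{CP}. The use of equations of the type $Y^{p^n}+pY=a$ to control derivations is borrowed from Colmez's work on $\mathbf B^+_{\rm dR}$ \cite{Col}.

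{\it Notation and terminology.} Throughout, $(A,\m,k)$ is a local Noetherian domain, not a field, with quotient field $F$. We write $\overline R$ for the normalization of a domain $R$, and $\kappa(P)$ for the residue field at a prime $P$. The notations $\G$, $c$ and $e$ are used for other local Noetherian domains as well. For a module $N$ over a ring $B$, the idealization $B\star N$ is the ring $B\oplus N$ in which $N$ is an ideal of square zero. Countable sets may be finite or empty. Results of \cite{O} are numbered as in its arXiv version.

\section{Preliminaries on stable rings and complete local rings}

We first collect the properties of stable rings that we need. They are contained in \cite[Proposition 2.1, Lemma 3.2, Corollary 3.5, Theorem 4.2, Corollary 4.3 and Theorem 4.4]{O}.

\begin{prop}[Olberding]\label{facts}
Let $R$ be a quasilocal domain with quotient field $F$.
\begin{itemize}
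\item[(1)] $R$ is a bad stable ring if and only if $\overline R$ is a DVR and $\overline R/R\cong\bigoplus_JF/\overline R$ as $R$-modules for some nonempty set $J$. It is moreover Noetherian of embedding dimension $n$ if and only if one can take $|J|=n-1$.
\item[(2)] If $R$ is a bad stable ring, then $R$ and $\overline R$ have the same residue field, and $\overline R/R\cong\Omega_{\overline R/R}$ as $R$-modules.
\item[(3)] A bad stable ring $R$ is Noetherian if and only if the bad Noetherian stable rings between $R$ and $\overline R$ have bounded embedding dimension.
\item[(4)] If $R$ is a bad Noetherian stable ring, then $\wh R$ has a prime $Q$ such that $Q^2=0$ and $\wh R/Q$ is a DVR.
\end{itemize}
\end{prop}

In (4), $Q$ is a finite torsion-free module over the DVR $\wh R/Q$. Hence it is free, and its rank is $\embdim\wh R_Q$. It follows that
\begin{equation}\label{embdim}
\embdim R\le e(Q).
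\end{equation}

\begin{lem}\label{kernel}
Let $V$ be a DVR birationally dominating $A$, let $J$ be a nonempty set, and let $D:V\to\bigoplus_JF/V$ be a surjective $A$-linear derivation. Then $R=\Ker D$ is a bad stable ring that birationally dominates $A$ and has normalization $V$. It is Noetherian of embedding dimension $|J|+1$ if $J$ is finite, and is not Noetherian otherwise.
\end{lem}

\begin{proof}
The map $D$ is $R$-linear, so $V/R\cong\bigoplus_JF/V$. This module is torsion and divisible with respect to the nonzero elements of $A$. By \cite[Lemma 3.2]{O}, the kernel of a derivation with these properties satisfies $v^2\in Rv+R$ for all $v\in V$. Thus $V=\overline R$, the ring $R$ is quasilocal and dominates $A$, and Proposition~\ref{facts}(1) applies. If $J$ is infinite, composing $D$ with projections gives bad Noetherian stable rings of unbounded embedding dimension between $R$ and $V$. Then $R$ is not Noetherian, by Proposition~\ref{facts}(3).
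\end{proof}

By a {\it standard DVR} with residue field $k$ and uniformizer $t$ we mean either $\Lambda=k[[t]]$ or, when $k$ has characteristic $p$, a complete DVR $\Lambda$ of characteristic $0$ with residue field $k$ and uniformizer $t=p$.

Suppose $k$ has characteristic $p$, and let the elements $a_j\in\Lambda$ lift a $p$-basis of $k$, with $a_j\in k$ if $\Lambda=k[[t]]$. Then there are derivations $\delta_j:\Lambda\to\Lambda$ such that
\begin{equation}\label{delta}
\delta_jt=0,\qquad\delta_ja_j=1,\qquad\delta_ja_i=0\ \ (i\ne j),
\end{equation}
and such that, for each $x\in\Lambda$ and each $n$, all but finitely many $\delta_jx$ lie in $t^n\Lambda$. For $k[[t]]$, apply the derivations of $k$ to the coefficients. In mixed characteristic, $\Lambda/p^n\Lambda$ is formally smooth over $\mathbb Z/p^n\mathbb Z$, so its module of differentials is free \cite[\S28]{Ma}. The $da_j$ form a basis because they do so modulo $p$, and we pass to the limit in the dual derivations.

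\begin{lem}\label{structure}
Let $P\in\G(A)$, $S=\wh A/P^{(2)}$ and $L=\kappa(P)$. There exist a standard DVR $\Lambda$ with residue field $k$ and a finite local homomorphism
$$S_0=\Lambda[[X_1,\dots,X_{c(P)-1}]]\longrightarrow S$$
with the following properties.
\begin{itemize}
\item[(1)] $S_0\to\wh A/P$ is injective, and $L$ is finite separable over the quotient field $L_0$ of $S_0$.
\item[(2)] $S_P\cong L\star N$ as $L_0$-algebras, where $\dim_LN=\embdim\wh A_P$.
\end{itemize}
If $A$ contains a field $k_0$ of characteristic $0$, the map can be chosen to be a homomorphism of $k_0$-algebras.
\end{lem}

\begin{proof}
Suppose $A$ has characteristic $0$. Choose a coefficient field of $S$ containing $k_0$, or a coefficient ring in mixed characteristic, and a system of parameters. In mixed characteristic $p\notin P$, so we may take $p$ as one of the parameters. Separability is automatic.

Suppose $A$ has characteristic $p$. The Cohen--Gabber theorem (\cite[Th\'eor\`eme 7.1]{GO}, \cite[Theorem 1.1]{KS}) gives a coefficient field and a system of parameters of the complete domain $\wh A/P$ such that $\wh A/P$ is finite and generically separable over the resulting power series ring. The parameters lift to $S$. So does the coefficient field, since $k$ is formally smooth over $\mathbb F_p$ and $PS$ has square zero.

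In either case $S$ is finite over $S_0$ \cite[Theorem 8.4]{Ma}. The ring $S\otimes_{S_0}L_0=S_P$ is a finite local $L_0$-algebra whose maximal ideal $N$ has square zero. Its residue field $L$ is separable over $L_0$ and therefore lifts.
\end{proof}

\section{The generic formal fiber of a birational extension}

If $k$ has positive characteristic, let $k_0=\mathbb Z$. Otherwise let $k_0$ be a maximal subfield of $A$, so that $k$ is algebraic over $k_0$. For a field extension $K$ of $k$ put
$$\omega(K)=\dim_K\Omega_{K/k_0}=\begin{cases}\imp K&\text{in positive characteristic,}\\ \trdeg_kK&\text{in characteristic $0$.}\end{cases}$$
Thus $\omega(k)=\imp k$. Let $\eta=0$ if $A$ contains a field, and $\eta=1$ otherwise. For a local Noetherian $k_0$-algebra $(R,M)$ define
$$\Omega(R)=\Omega_{\wh R/k_0}\Big/\bigcap_iM^i\Omega_{\wh R/k_0}.$$
Every $k_0$-linear derivation of $\wh R$ into a finite $\wh R$-module factors through $\Omega(R)$. The next lemma is a form of the Jacobian criterion for complete local rings; for characteristic $p$ compare \cite{Kunz}.

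\begin{lem}\label{rank}
Suppose $\imp k<\infty$. Let $(R,M,K)$ be a local Noetherian domain birationally dominating $A$, possibly $A$ itself. Then $\omega(K)<\infty$, the $\wh R$-module $\Omega(R)$ is finite, and for $Q\in\G(R)$,
$$\dim_{\kappa(Q)}\Omega(R)\otimes_{\wh R}\kappa(Q)=e(Q)+\omega(K)-\eta.$$
\end{lem}

\begin{proof}
The dimension inequality \cite[Theorem 15.5]{Ma} gives $\trdeg_kK\le\dim A$. The degree of imperfection does not increase in an algebraic extension, so $\omega(K)\le\omega(k)+\trdeg_kK<\infty$. The exact sequence
$$M/M^2\to\Omega(R)/M\Omega(R)\to\Omega_{K/k_0}\to0$$
and \cite[Theorem 8.4]{Ma} then show that $\Omega(R)$ is finite.

Apply Lemma~\ref{structure} to $R$ and $Q$, and use its notation. The space $\Hom_{\wh R}(\Omega(R),L)$ consists of the $k_0$-linear derivations $\wh R\to L$ whose image lies in a finite submodule. Any derivation $\wh R\to L$ extends to $\wh R_Q$ and kills $Q^2\wh R_Q$, so it is a derivation $L\star N\to L$. Since $L/L_0$ is finite separable, such a derivation amounts to an arbitrary derivation $S_0\to L$ together with an arbitrary linear form on $N$. Since $S$ is finite over $S_0$, the image of $S$ lies in a finite submodule of $L$ if and only if the image of $S_0$ does. Hence the dimension we seek is
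$$\dim_LN+\dim_L\Hom_{S_0}(\Omega(S_0),L).$$

Let $a_1,\dots,a_{\omega(K)}\in\Lambda$ lift a $p$-basis of $K$ as in Section 2 or, in residue characteristic $0$, form a transcendence basis of the coefficient field over $k_0$. By Nakayama's Lemma, $\Omega(S_0)$ is generated by the $dX_i$, the $da_j$ and, if $\eta=0$, by $dt$. The partial derivatives and the derivations of the coefficients are dual to these generators. So $\Omega(S_0)$ is free of rank $c(Q)+\omega(K)-\eta$.
\end{proof}

\begin{thm}\label{inequality}
Suppose $\imp k<\infty$. Let $(R,M,K)$ be a local Noetherian domain, of any dimension, that birationally dominates $A$. Let $Q\in\G(R)$, and let $P\in\G(A)$ be its preimage in $\wh A$. Then
$$e(Q)+\omega(K)\le e(P)+\omega(k).$$
\end{thm}

\begin{proof}
Since $\wh R=R+M^2\wh R$, Nakayama's Lemma shows that $\Omega(R)$ is generated by the elements $dr$ with $r\in R$. Write $r=a/b$ with $a,b\in A$ and $b\ne0$. Then $b\,dr=da-r\,db$ and $b\notin Q$. Therefore the natural map
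$$\Omega(A)\otimes_{\wh A}\kappa(Q)\longrightarrow\Omega(R)\otimes_{\wh R}\kappa(Q)$$
is surjective. Now apply Lemma~\ref{rank} to both sides.
\end{proof}

\begin{cor}\label{upper}
Let $(R,M,K)$ be a one-dimensional local Noetherian domain birationally dominating $A$. Let $Q$ be a minimal prime of $\wh R$, and let $P$ be its preimage in $\wh A$. Then $R$ finitely dominates $A$ if and only if $c(P)=1$. In every case,
$$1+\embdim\wh R_Q=e(Q)\le e(P)+\eps(k,c(P))\le\sigma(A).$$
\end{cor}

\begin{proof}
Put $B=\wh A/P\subseteq\wh R/Q$. The image of $R$ lies in the quotient field of $B$. Since $\m R$ is $M$-primary, $R$ finitely dominates $A$ if and only if $K/k$ is finite.

If $c(P)=1$, the Krull--Akizuki theorem \cite[Theorem 11.7]{Ma}, applied to the overring $B[R]$ of $B$, shows that $K/k$ is finite. Conversely, suppose $K/k$ is finite. Then $\wh R$ is generated as an $\wh A$-module by finitely many elements of $R$ \cite[Theorem 8.4]{Ma}, and so $c(P)=c(Q)=1$. The generators lie in $F$, so $F\otimes_A\wh A\to F\otimes_A\wh R$ is surjective. Thus $\wh R_Q$ is a homomorphic image of $\wh A_P$, and $e(Q)\le e(P)$.

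Now let $c(P)\ge2$, so that $K/k$ is infinite. If $\imp k=\infty$ there is nothing to prove. Otherwise Theorem~\ref{inequality} gives
$$e(Q)\le e(P)+\imp k-\omega(K).$$
This suffices unless $\eps(k,c(P))=-1$. In that case $k$ is closed, and we must show that $\omega(K)\ge1$. Since $[\overline k:k]\le2$, some $u\in R$ has residue transcendental over $k$. This settles characteristic $0$.

It remains to treat $k$ of characteristic $p$ with $c(P)=2$. Let $B'$ be the localization of $B[u]$ at the contraction of the maximal ideal of $\wh R/Q$. The dimension inequality gives $\dim B'=1$. By the Krull--Akizuki theorem applied to $B'[R]$, the field $K$ is finite over $k(\overline u)$. Hence $\omega(K)=1$.
\end{proof}

\section{Derivations with dense graph}

Let $W$ be a complete DVR with quotient field $\F$, and let $J$ be a countable set. We write $\F\J$ for the space of families $(x_j)_{j\in J}$ in $\F$ that tend to $0$, with the supremum norm. Its unit ball is $W\J$, and its coordinate vectors are $\mathbf e_j$. For finite $J$ this space is just $\F^J$. With the product topology $\F\star\F\J$ is a topological ring, and inversion is continuous on its units, which are the elements with nonzero first coordinate.

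\begin{defn}
Let $S$ be a local Noetherian ring and $P$ a prime of $S$. A {\it dense pair of size $|J|$} on $(S,P)$ consists of a local homomorphism $\iota:S\to W$ with kernel $P$, where $W$ is a complete DVR, and a derivation $\partial:S\to\F\J$ with bounded image, such that the induced ring homomorphism
$$(\iota,\partial):S_P\longrightarrow\F\star\F\J$$
has dense image. Size $\infty$ means that $J$ is countably infinite.
\end{defn}

\begin{lem}\label{dense}
{\rm (1)} Let $B$ be a subring of $\F\star\F\J$ with dense projection to $\F$. If for each $j$ the closure of $B$ contains a nonzero multiple of $(0,\mathbf e_j)$, then $B$ is dense.

{\rm (2)} If $P\in\G(A)$, then a dense pair on $(\wh A,P)$ restricts to a dense pair on $(A,0)$.

{\rm (3)} Given a dense pair on $(A,0)$, there are a DVR $V$ birationally dominating $A$, with completion $W$, and a surjective $A$-linear derivation $V\to\bigoplus_JF/V$.
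\end{lem}

\begin{proof}
(1) The closure of $B$ meets $0\oplus\F\J$ in a closed subgroup that is stable under a dense set of scalars. This subgroup is therefore a closed $\F$-subspace. It contains every $\mathbf e_j$, so it is all of $\F\J$, and the assertion follows.

(2) The Leibniz rule and the boundedness of $\partial$ show that $(\iota,\partial)$ is continuous on $\wh A$ for the $\m$-adic topology. If $x,y\in\wh A$ and $y\notin P$, then approximating $x$ and $y$ by elements of $A$ shows that the image of $x/y$ is in the closure of the image of $F$.

(3) After multiplying $\partial$ by a nonzero scalar we may assume $\partial(A)\subseteq W\J$. Identify $F$ with its image, which is dense in $\F$. Then $V=F\cap W$ is a DVR dominating $A$ with completion $W$, and $F/V\cong\F/W$. The induced derivation
$$V\longrightarrow\F\J/W\J=\textstyle\bigoplus_J\F/W$$
kills $A$. It is surjective because each open set $W\times(z+W\J)$ meets the image of $F$.
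\end{proof}

We construct dense pairs in three steps. The first step produces the $\imp k$ additional derivations that come from an imperfect residue field.

\begin{lem}\label{tower}
Let $\Lambda$ be a standard DVR with uniformizer $t$, quotient field $E_0$ and residue field $k$, where $k$ is not closed. Let $J$ be a countable set of size $\imp k$. There are a derivation $\delta:\Lambda\to\Lambda\J$ with $\delta t=0$ and a chain $E_0\subseteq E_1\subseteq\cdots$ of finite separable extensions such that, with $E=\bigcup_\nu E_\nu$ and $\F$ the completion of $E$:
\begin{itemize}
\item[(1)] $t$ is a uniformizer of every $E_\nu$;
\item[(2)] the residue field of $\F$ contains elements of arbitrarily large degree over $k$;
\item[(3)] the unique extension of $\delta$ to a derivation $E\to\F\J$ has dense graph in $\F\star\F\J$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $k$ is perfect, so that $J$ is empty. By the Artin--Schreier theorem, $k$ has a strictly increasing chain of finite separable extensions. Take the corresponding unramified extensions of $E_0$.

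Suppose $k$ is imperfect of characteristic $p$. Regard $J$ as an initial segment of the positive integers indexing part of a $p$-basis, and let $\delta=(\delta_j)_{j\in J}$ with $a_j$ and $\delta_j$ as in \eqref{delta}. Put $q_\nu=p^{\nu+1}$ and $b_{j,0}=a_j$. In an algebraic closure of $E_0$, choose $b_{j,\nu}$ for $\nu\ge1$ such that
\begin{equation}\label{colmez}
b_{j,\nu}^{\,q_\nu}+t\,b_{j,\nu}=b_{j,\nu-1}.
\end{equation}
Let $E_\nu=E_0(b_{j,\nu}:j\in J,\ j\le\nu)$. The element $b_{j,\nu}$ is integral over $\Lambda$ of degree at most $q_1\cdots q_\nu$, and its residue is a $(q_1\cdots q_\nu)$-th root of $\overline a_j$. The $\overline a_j$ are $p$-independent, so $[E_\nu:E_0]$ equals the degree of the residue field extension. This proves (1) and (2).

The derivative of $Y^{q_\nu}+tY$ at $b_{j,\nu}$ is $tu_{j,\nu}$, where
$$u_{j,\nu}=1+t^{-1}q_\nu b_{j,\nu}^{\,q_\nu-1}\equiv1\pmod{t^\nu}.$$
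It is nonzero, so the extensions are separable. Differentiating \eqref{colmez} gives $tu_{j,\nu}\,\delta b_{j,\nu}=\delta b_{j,\nu-1}$, and hence
$$\delta(t^\nu b_{j,\nu})=(u_{j,1}\cdots u_{j,\nu})^{-1}\mathbf e_j.$$
As $\nu\to\infty$, the product converges to a unit, while $t^\nu b_{j,\nu}\to0$. Lemma~\ref{dense}(1) now gives (3).
\end{proof}

\begin{prop}\label{regular}
Let $\Lambda$ be a standard DVR with residue field $k$, and let $S_0=\Lambda[[X_1,\dots,X_s]]$ with $s\ge0$. Then $(S_0,0)$ has a dense pair of size $s+\eps(k,s+1)$.
\end{prop}

\begin{proof}
If $s=0$, take the identity map of $\Lambda$ and $J=\emptyset$.

Next suppose that $s\ge1$ and $k$ is not closed. Use the notation of Lemma~\ref{tower}. Let $W$ and $\Lambda_\nu$ be the valuation rings of $\F$ and $E_\nu$, let $k_\nu$ be the residue field of $\Lambda_\nu$, and let $v$ be the valuation with $v(t)=1$. For a point $\xi$ of the complete metric space $\mathcal X=(tW)^s$ and $f=\sum\lambda_\alpha X^\alpha\in S_0$, define
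$$\Phi_\xi(f)=\big(f(\xi),\,\nabla f(\xi),\,f^\delta(\xi)\big),\qquad\text{where } f^\delta(\xi)=\sum_\alpha\xi^\alpha\,\delta\lambda_\alpha.$$
This is a ring homomorphism into $\mathcal B=\F\star(\F^s\oplus\F\J)$ with bounded image, and it extends to $S_0[1/t]\supseteq E_0[X]$. We use Baire's theorem to find $\xi$ such that $f\mapsto f(\xi)$ is injective and $\Phi_\xi(E_0[X])$ is dense.

\smallskip
{\it Claim 1. Let $\n$ be the maximal ideal of $S_0$. For each $i\ge1$, the set of $\xi$ such that $f(\xi)\ne0$ for all $f\in S_0\setminus\n^i$ contains a dense open subset of $\mathcal X$.}

Every nonempty open subset of $\mathcal X$ contains a ball $\xi^0+t^mW^s$ with $m\ge1$ and $\xi^0\in(t\Lambda_\nu)^s$ for some $\nu$. By Lemma~\ref{tower}(2), we can choose $\zeta_1,\dots,\zeta_s$ in the residue field of $W$ such that each $\zeta_l$ has degree at least $i$ over $k_\nu(\zeta_1,\dots,\zeta_{l-1})$. Then no nonzero polynomial over $k_\nu$ of degree less than $i$ vanishes at $\zeta$.

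Let $f\in S_0\setminus\n^i$. The ring $\Lambda_\nu[[X]]$ is free over $S_0$, and its maximal ideal $(t,X-\xi^0)$ is extended from $\n$. So if we write $f=\sum\mu_\alpha(X-\xi^0)^\alpha$ with $\mu_\alpha\in\Lambda_\nu$, then $v(\mu_\alpha)+|\alpha|<i$ for some $\alpha$. Hence
$$w:=\min_\alpha\big(v(\mu_\alpha)+m|\alpha|\big)<mi.$$
The series $t^{-w}f(\xi^0+t^mY)$ therefore reduces modulo $t$ to a nonzero polynomial over $k_\nu$ of degree less than $i$. Thus $f(\xi^0+t^my)\ne0$ for every $y\in W^s$ with residue $\zeta$. These points form a ball that does not depend on $f$, which proves the claim.

\smallskip
{\it Claim 2. For each nonempty open set $U\subseteq\mathcal B$, the set of $\xi$ such that $\Phi_\xi(E_0[X])$ meets $U$ is open and dense in $\mathcal X$.}

It is open because $\Phi_\xi(f)$ is continuous in $\xi$ for each polynomial $f$. For density, let $\xi^0\in\mathcal X\cap E^s$; such points are dense in $\mathcal X$. By Lemma~\ref{tower}(3) we can choose first $y\in E^s$ and then $x\in E$ so that
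$$\Big(x,\ y,\ \delta x-\sum_ly_l\,\delta\xi^0_l\Big)\in U.$$
Choose $\nu$ such that $E_\nu$ contains $x$ and the coordinates of $y$ and $\xi^0$. Let $\theta$ be a primitive element of $E_\nu/E_0$, and put $\xi=\xi^0+(t^m\theta,0,\dots,0)$. Two distinct $E_0$-embeddings of $E_\nu$ agree on $\xi_1$ for at most one value of $m$. So for all large $m$ we have $E_0(\xi_1)=E_\nu$, and also $(x,y,\delta x-\sum y_l\delta\xi_l)\in U$.

The ring homomorphism $E_0[X]\to E_\nu\star E_\nu^s$ given by $f\mapsto(f(\xi),\nabla f(\xi))$ is surjective. Indeed, its first component is surjective. Let $g$ be the minimal polynomial of $\xi_1$, and write $\xi_l=h_l(\xi_1)$ with $h_l\in E_0[X_1]$ for $l\ge2$. Then $g(X_1)$ and the $X_l-h_l(X_1)$ vanish at $\xi$, and their gradients at $\xi$ form a basis of $E_\nu^s$ because $g'(\xi_1)\ne0$.

Choose $f$ with $f(\xi)=x$ and $\nabla f(\xi)=y$. By the chain rule, $f^\delta(\xi)=\delta x-\sum y_l\delta\xi_l$, so $\Phi_\xi(f)\in U$. Since $\xi\to\xi^0$ as $m\to\infty$, the claim follows.

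\smallskip
Let $\theta_\nu$ be a primitive element of $E_\nu/E_0$. Apply Claim 2 to the balls of radius $1,1/2,1/3,\dots$ around the points $(\theta_\nu,0,0)$ and around the coordinate vectors of $\F^s\oplus\F\J$. Together with Claim 1 this gives countably many dense open sets, and we choose $\xi$ in all of them. Then $f\mapsto f(\xi)$ is injective on $S_0$. The closure of $\Phi_\xi(E_0[X])$ contains the coordinate vectors, and its projection to $\F$ contains $E$. By Lemma~\ref{dense}(1), $\Phi_\xi$ is a dense pair, of size $s+\imp k$.

Finally, suppose that $s\ge1$ and $k$ is closed. Let $S_1$ be the localization of $S_0[X_s/t]$ at the prime $(t,X_1,\dots,X_{s-1})$. It is a regular local ring of dimension $s$ birationally dominating $S_0$, with residue field a rational function field $k(T)$. By Cohen's structure theorem, $\wh{S_1}\cong\Lambda'[[X_1,\dots,X_{s-1}]]$ for a standard DVR $\Lambda'$ with residue field $k(T)$. This field is not closed. By the cases already treated, $(\wh{S_1},0)$ has a dense pair of size $0$ if $s=1$, and of size $s-1+\imp k(T)$ if $s\ge2$. Since $\imp k(T)$ is $0$ in characteristic $0$ and $1$ in characteristic $p$, the size is always $s+\eps(k,s+1)$. The pair restricts to $S_1$ by Lemma~\ref{dense}(2), and then to $S_0$, which has the same quotient field.
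\end{proof}

\begin{thm}\label{pairs}
For each $P\in\G(A)$ there is a dense pair on $(\wh A,P)$ of size $e(P)+\eps(k,c(P))-1$. If $c(P)=1$, the residue field of $W$ can be taken finite over $k$.
\end{thm}

\begin{proof}
Use the notation of Lemma~\ref{structure}, and let $r=\dim_LN$. Proposition~\ref{regular} gives a dense pair $(\iota_0,\partial_0)$ on $(S_0,0)$ of size $|J|=c(P)-1+\eps(k,c(P))$, with values in a complete field $\F_0$. Extend $\iota_0$ to an embedding $\iota$ of $L$ into a finite extension $\F=\F_0\,\iota(L)$ of $\F_0$, and let $W$ be the valuation ring of $\F$. Then $\iota(L)$ is dense in $\F$. Since $\wh A/P$ is finite over $S_0$, the map $\iota$ induces a local homomorphism $\wh A\to W$ with kernel $P$. If $c(P)=1$, then $\F_0$ is the quotient field of $\Lambda$, so the residue field of $W$ is finite over $k$.

By separability, $\partial_0$ extends to a derivation $L\to\F\J$. Identify $N$ with $L^r$, and define a derivation on $S_P=L\star N$ by
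$$\partial(\ell,n)=(\partial_0\ell,\ \iota(n))\in\F\J\oplus\F^r.$$
It is bounded on $S_0$, and hence on the finite $S_0$-module $S$. The closure of the image of $L_0$ contains the coordinate vectors of $\F\J$, and the image of $N$ contains those of $\F^r$. By Lemma~\ref{dense}(1), the image of $S_P$ is dense. Composing with $\wh A\to S$, we obtain a dense pair of size $|J|+r=e(P)+\eps(k,c(P))-1$.
\end{proof}

\section{Embedding dimension of stable rings}

\begin{thm}\label{main}
Let $A$ be a local Noetherian domain, not a field, with residue field $k$, and let $n$ be an integer.
\begin{itemize}
\item[(1)] $A$ is birationally dominated by a bad Noetherian stable ring of embedding dimension $n$ if and only if $2\le n\le\sigma(A)$.
\item[(2)] $A$ is finitely dominated by a bad Noetherian stable ring of embedding dimension $n$ if and only if $2\le n\le\tau(A)$.
\item[(3)] $A$ is birationally dominated by a non-Noetherian bad stable ring if and only if $\sigma(A)=\infty$, that is, if and only if $\dim A>1$ and $\imp k=\infty$. Every such ring has embedding dimension $\aleph_0$.
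\end{itemize}
\end{thm}

\begin{proof}
A bad stable ring is not a DVR, so its embedding dimension is at least $2$. The upper bounds in (1) and (2) follow from \eqref{embdim} and Corollary~\ref{upper}.

Conversely, let $P\in\G(A)$ and $2\le n\le e(P)+\eps(k,c(P))$. By Theorem~\ref{pairs} and Lemma~\ref{dense}, there are a DVR $V$ birationally dominating $A$ and a surjective $A$-linear derivation $V\to\bigoplus_JF/V$ with $|J|\ge n-1$. Compose it with the projection onto $n-1$ summands. By Lemma~\ref{kernel}, the kernel $R$ is a bad Noetherian stable ring of embedding dimension $n$. If $c(P)=1$, the residue field of $R$ is finite over $k$, so $R$ finitely dominates $A$. This proves (1) and (2).

Some minimal prime of $\wh A$ has $c(P)=\dim A$, and the minimal primes lie in $\G(A)$. So the two conditions on $A$ in (3) are equivalent. If they hold, then $J$ can be taken infinite above, and Lemma~\ref{kernel} gives a non-Noetherian bad stable ring. Conversely, if such a ring $(R,M)$ birationally dominates $A$, then $\sigma(A)=\infty$ by (1) and Proposition~\ref{facts}(3).

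It remains to count the generators of $M$. It is not finitely generated, since $R$ is one-dimensional and not Noetherian. Let $A=A_0\subseteq A_1\subseteq\cdots$ be the local quadratic transforms of $A$ along the DVR $V=\overline R$. If $f/g\in V$ with $f,g\in A_i$ and $g$ a nonunit, then $f/g$ can be written over $A_{i+1}$ with a denominator of smaller value. Hence $V=\bigcup_iA_i$, and $\Omega_{V/A}$ is a countably generated $V$-module. So is its quotient $\Omega_{V/R}$, which is torsion. By Proposition~\ref{facts}(2), $V/R$ is then the union of an ascending sequence of $R$-modules of finite length. Choose $m\in M$ with $M^2=mM$. Then $m^{-1}M\subseteq V$, so $M/mR$ embeds in $V/R$. Thus $M$ is countably generated.
\end{proof}

\begin{cor}\label{excellent}
Let $A$ be an excellent local domain of dimension $d>1$. The embedding dimensions of the bad Noetherian stable rings birationally dominating $A$ are exactly the integers $n$ with
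$$2\le n\le d+\imp k,$$
unless all three of the following conditions hold, in which case they are exactly the integers $n$ with $2\le n\le d-1$.
\begin{itemize}
\item[(a)] $k$ is algebraically closed or real closed.
\item[(b)] The generic formal fiber of $A$ has dimension less than $d-1$.
\item[(c)] $k$ has characteristic $0$, or $d=2$.
\end{itemize}
\end{cor}

\begin{proof}
The ring $\wh A$ is equidimensional \cite[Theorem 31.7]{Ma} and catenary, and $\wh A_P$ is regular for $P\in\G(A)$. Hence $e(P)=d$ for all such $P$, and (b) says that no $P$ has $c(P)=1$. The minimal primes have $c(P)=d$. The result now follows from Theorem~\ref{main} and the definition of $\eps$.
\end{proof}

The next corollary removes the condition on residue fields from \cite[Corollary 5.7]{O}.

\begin{cor}
Let $B$ be an affine domain of dimension $d>1$ over a field $k$. The embedding dimensions of the bad Noetherian stable rings between $B$ and its quotient field are exactly the integers $n$ with $2\le n\le d+\imp k$. Non-Noetherian bad stable rings occur there if and only if $\imp k=\infty$.
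\end{cor}

\begin{proof}
Each such ring birationally dominates $B_{\mathfrak p}$ for a nonzero prime $\mathfrak p$, and
$$\sigma(B_{\mathfrak p})\le\dim B_{\mathfrak p}+\imp\kappa(\mathfrak p)\le d+\imp k.$$
If $\mathfrak p$ is maximal, then $\imp\kappa(\mathfrak p)=\imp k$, and the generic formal fiber of $B_{\mathfrak p}$ has dimension $d-1$ by a theorem of Matsumura \cite{Mat2}. So equality holds, by Corollary~\ref{excellent}.
\end{proof}

We can also say exactly which local domains are birationally dominated by an analytically ramified ring of dimension one.

\begin{cor}\label{existence}
The following statements are equivalent.
\begin{itemize}
\item[(1)] No one-dimensional analytically ramified local Noetherian domain birationally dominates $A$.
\item[(2)] The generic formal fiber of $A$ is a finite product of fields, and either $\dim A=1$, or $\dim A=2$ and $k$ is algebraically closed or real closed.
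\end{itemize}
\end{cor}

\begin{proof}
The completion of a one-dimensional local Noetherian domain has no embedded primes. So the domain is analytically ramified exactly when $e(Q)\ge2$ for some minimal prime $Q$ of the completion. By Corollary~\ref{upper} and Theorem~\ref{main}, statement (1) therefore means that $\sigma(A)\le1$. We always have $c+\eps(k,c)\ge1$, with equality exactly when $c=1$, or when $c=2$ and $k$ is closed. Thus $\sigma(A)\le1$ if and only if, for every $P\in\G(A)$, the ring $\wh A_P$ is a field and $c(P)$ is of this kind. This is (2).
\end{proof}

\begin{rem}
Outside the excellent case, finite domination by a DVR is not the right criterion for the existence of bad stable rings. By \cite[Theorem 3.1]{CL}, there is a local Noetherian domain $A$ with $\wh A=\mathbb C[[x,y,z]]/(xy,xz)$ and $\G(A)=\{(x),(y,z)\}$. The DVR $F\cap\wh A/(y,z)$ finitely dominates $A$, yet $A$ satisfies Corollary~\ref{existence}(2). So the implication (4) $\Rightarrow$ (1) of \cite[Corollary 5.11]{O} needs a further hypothesis, such as equidimensionality of $\wh A$. We have not used that implication.
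\end{rem}

\section{Stable rings with prescribed normalization}

In Theorem~\ref{main} we were free to choose the normalization of the stable ring. We now fix it, and ask whether Theorem~\ref{inequality} is still sharp. We keep the notation of Section 3.

\begin{thm}\label{valuation}
Suppose $\imp k<\infty$. Let $V$ be a DVR birationally dominating $A$, with residue field $K$, and let $P$ be the kernel of $\wh A\to\wh V$. Assume that $A$ contains a field, or that $K$ is separable algebraic over a finitely generated extension of $k$. Then the embedding dimensions of the bad stable rings between $A$ and $V$ are exactly the integers $n$ with
$$2\le n\le e(P)+\omega(k)-\omega(K).$$
In particular, if $A$ is excellent of dimension $d$ and contains $\mathbb Q$, the range is $2\le n\le d-\trdeg_kK$.
\end{thm}

\begin{proof}
A bad stable ring $R$ between $A$ and $V$ has normalization $V$ and residue field $K$, and it is Noetherian by Theorem~\ref{main}. The minimal prime of $\wh R$ is the kernel of $\wh R\to\wh V$, so its preimage in $\wh A$ is $P$. The upper bound follows from \eqref{embdim} and Theorem~\ref{inequality}.

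Conversely, let $n$ be in the stated range, and let $W=\wh V$, with quotient field $\F$. By Lemma~\ref{rank}, the space $\mathcal D=\Hom_{\wh A}(\Omega(A),\F)$ has dimension $e(P)+\omega(k)-\eta$, and the image $\mathcal D_0$ of $\Hom_W(\Omega(V),\F)$ in $\mathcal D$ has dimension at most $1+\omega(K)-\eta$. So there are derivations $\partial_1,\dots,\partial_{n-1}\in\mathcal D$ that are linearly independent modulo $\mathcal D_0$. Restrict them to $A$ and extend them to $F$.

Let $t$ be a uniformizer of $V$, and choose $u_1,\dots,u_r\in V$ as follows. If $A$ has characteristic $p$, their residues form a $p$-basis of $K$. Otherwise, $K$ is separable algebraic over $k(\overline u_1,\dots,\overline u_r)$. After scaling, each $\partial_i$ maps $A$, $t$ and the $u_j$ into $W$. Let
$$D:V\longrightarrow(\F/W)^{n-1}\cong(F/V)^{n-1}$$
be the induced derivation, and let $R=\Ker D$. By Lemma~\ref{kernel}, it suffices to show that $D$ is surjective.

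The ring $R$ contains the inverse of each of its elements that is a unit of $V$. So its image in $K$ is a field $K'$, which contains $k$ and the $\overline u_j$. We claim that $K'=K$. If $A$ has characteristic $p$, this holds because $V^p\subseteq R$. Otherwise, let $x\in V$, and let $g\in R[Y]$ lift the minimal polynomial of $\overline x$ over $K'$, which is separable. Newton's approximation $x'=x-g(x)/g'(x)$ has the same residue as $x$, and
$$Dx'=g(x)g''(x)g'(x)^{-2}Dx\in tV\,Dx.$$
Since $Dx$ is a torsion element, finitely many iterations give an element of $R$ with residue $\overline x$. This proves the claim.

As $t\in R$, it follows that $V=R+t^iV$ for all $i$. Hence the torsion $R$-module $D(V)$ is a $W$-submodule of $(\F/W)^{n-1}$. If it is proper, Matlis duality gives $\lambda_1,\dots,\lambda_{n-1}\in W$, not all zero, such that $\sum\lambda_i\partial_i$ maps $V$ into $W$. This derivation is continuous on $V$, so it extends to $W$. By continuity on $\wh A$ we get $\sum\lambda_i\partial_i\in\mathcal D_0$, a contradiction.
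\end{proof}

The upper bound in Theorem~\ref{valuation} does not use the assumption on $A$ or $K$, but the bound need not be attained without it. Thus some care with the tower in Lemma~\ref{tower} is necessary. The example below is modeled on the failure of density of cyclotomic towers in $p$-adic Hodge theory; see \cite{Col,Ber}.

\begin{exmp}
Let $\Lambda$ be the completion of $\mathbb Z[a]_{(p)}$, where $a$ is an indeterminate, and let $E_0$ be its quotient field. Choose compatible $p$-power roots of $a$, and put $E_\nu=E_0(a^{1/p^\nu})$. Let $\F$ be the completion of $E=\bigcup_\nu E_\nu$. Its valuation ring $W$ has uniformizer $p$ and perfect residue field.

Let $\delta=a\,d/da$, extended to $E$, and let $H\subseteq\F\star\F$ be the closure of its graph. Then $H$ is a subring that contains the inverses of its elements with nonzero first coordinate. The powers $a^q$ with $q\in\mathbb Z[1/p]\cap[0,1)$ form a $\Lambda$-basis of $W\cap E$, and $\delta a^q=qa^q$. So the coefficient of $a^0$ defines a continuous map $\pi:\F\to E_0$ that commutes with $\delta$ on $E$. It follows that $\pi y=\delta\pi x$ for all $(x,y)\in H$. In particular $(0,1)\notin H$.

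Choose integers $m_1<m_2<\cdots$ with $m_\nu\ge2\nu$ inductively, as follows. First require $\xi_\nu=\sum_{i\le\nu}p^{m_i}a^{1/p^i}$ to generate $E_\nu$ over $E_0$, which excludes only finitely many values of $m_\nu$. Then write $a^{1/p^\nu}=f_\nu(\xi_\nu)$ with $f_\nu\in E_0[X]$, and take $m_{\nu+1}$ so large that $f_\nu$ is constant modulo $pW$ on $\xi_\nu+p^{m_{\nu+1}}W$. The pairs $(\xi_\nu,\delta\xi_\nu)$ converge to a point $(\xi,\xi')\in H$ with $\xi,\xi'\in pW$. The field $F=E_0(\xi)$ has the same residue field as $\F$. So $F$ is dense in $\F$, and $\xi$ is transcendental over $E_0$.

Let $A=\Lambda[\xi]_{(p,\xi)}$ and $V=F\cap W$. The ring $A$ is excellent and regular of dimension $2$, and $e(P)+\omega(k)-\omega(K)=2+1-0=3$. We claim that no bad stable ring $R$ between $A$ and $V$ has embedding dimension $3$.

Suppose $R$ is such a ring. The surjection $\wh R\to W$ splits because $W$ is formally smooth over $\mathbb Z_p$, so $\wh R\cong W\star W^2$. Since $F$ is dense in $\wh R[1/p]$, we obtain derivations $\partial_1,\partial_2:F\to\F$, bounded on $A$, whose joint graph is dense in $\F\star\F^2$. They are linearly independent, and every nonzero linear combination of them has dense graph. By continuity, a derivation bounded on $A$ is determined by its values at $a$ and $\xi$. So $\partial_1$ and $\partial_2$ span all such derivations. But the derivation that agrees with $\delta$ on $E_0$ and sends $\xi$ to $\xi'$ is nonzero and bounded on $A$, and its graph lies in the proper closed subring $H$. This is a contradiction.
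\end{exmp}

\end{document}
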